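\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
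\newcommand{\cS}{\mathcal S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\Jone}{\mathrm J_1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}[1]{\xrightarrow{\ (\Jone,\LL^{#1})\ }}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of martingale representations]{Stability of martingale representations:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the orthogonal decomposition of a square--integrable martingale is stable under approximation of its terminal value, of the driving martingale and of the filtration. Papapantoleon, Possama\"i and Saplaouras proved stability when the limiting filtration is quasi--left--continuous and the limiting martingale has the predictable representation property. Assuming neither, we prove that the decomposition and its angle brackets converge in the Skorokhod topology if and only if two numerical inequalities hold. We also find the exact range of the possible limits of the variance of the orthogonal part, and we characterise the limiting data for which every approximation is stable. The results apply to limits with predictable jumps, to incomplete markets, and to the separate convergence of the two stochastic integrals.
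\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For every $k\in\N\cup\{\infty\}$, let $X^k$ be a square--integrable martingale for a filtration $\GG^k$, and let $\xi^k$ be a square--integrable, $\G^k_\infty$--measurable random variable. The martingale $Y^k:=\E[\xi^k|\G^k_\cdot]$ has an orthogonal decomposition
\begin{equation}\label{eq:dec}
Y^k=Y^k_0+Z^k\cdot X^{k,c}+U^k\star\widetilde\mu^{X^k}+N^k
\end{equation}
into an It\^o integral, an integral against the compensated jump measure of $X^k$, and a remainder $N^k$ orthogonal to all such integrals. Suppose that $(\GG^k,X^k,\xi^k)$ converges to $(\GG^\infty,X^\infty,\xi^\infty)$. We ask whether the terms of \eqref{eq:dec} and their angle brackets converge too.

\medskip
The question arises in quadratic hedging and in the approximation of backward stochastic differential equations (BSDEs). Jacod, M\'el\'eard and Protter \cite{JMP} studied it for Kunita--Watanabe decompositions in a fixed filtration. Varying filtrations are handled through the weak convergence of Hoover \cite{Hoover} and of Coquet, M\'emin and S{\l}omi\'nski \cite{CMS}. In that setting Briand, Delyon and M\'emin \cite{BDM} treated Brownian limits, and M\'emin \cite{Memin} proved the convergence of compensators for quasi--left--continuous limits. The most general result that we know of is due to Papapantoleon, Possama\"i and Saplaouras \cite[Theorem 3.3]{PPS}. It requires that $\GG^\infty$ be quasi--left--continuous and that $X^\infty$ have the predictable representation property, so that $N^\infty=0$. The case $N^\infty\ne0$ is left open in \cite[Subsection 3.3]{PPS}. The later stability theorems for BSDEs \cite{PPS2} and for the backward propagation of chaos \cite{PST} are built on this result.

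\medskip
Here the limit is arbitrary. Our main theorem states that the conclusions of \cite{PPS}, with $N^\infty$ in place of $0$, hold \emph{if and only if}
\[
\limsup_{k}\E\big[\mathrm e^{-\la Y^k\ra_\infty}\big]\le \E\big[\mathrm e^{-\la Y^\infty\ra_\infty}\big]
\quad\text{and}\quad
\liminf_k\E\big[(N^k_\infty)^2\big]\ge\E\big[(N^\infty_\infty)^2\big].
\]
Both inequalities are automatic in the setting of \cite{PPS}, and they can be checked well beyond it. For instance, under the representation property, quasi--left--continuity can be replaced by the convergence in law of the real random variables $\Tr\la X^k\ra_\infty$, and this condition is necessary if all terminal values are to be covered.

\medskip
Our second theorem describes what can be deduced from the limit alone. As the approximation varies, the limit points of $\E[(N^k_\infty)^2]$ fill exactly the interval
\[
\big[0,\ \E[(N^\infty_\infty)^2]+\delta\big],\qquad
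\delta:=\E\Big[\sum_{t>0}\big(\Delta(U^\infty\star\widetilde\mu^{X^\infty})_t\big)^2\one_{\{\Delta X^\infty_t=0\}}\Big].
\]
Moreover, $N^k$ converges to $N^\infty$ along every approximation precisely when $N^\infty=0$ and $Y^\infty$ jumps only when $X^\infty$ does. So neither assumption of \cite{PPS} can simply be deleted, and conditions on the approximating sequence, such as ours, are unavoidable.

\medskip
Section \ref{sec:prel} collects the tools. Section \ref{sec:main} contains the statements, the applications, a comparison with earlier work and the proofs. Two auxiliary results are proved in the appendix.

\medskip
\noindent{\bf Notation.} We put $\Nb:=\N\cup\{\infty\}$. The variation process of $A$ is $\Var(A)$. Sums $\sum_t$ run over $t>0$, and integrals without limits run over $(0,\infty)$. Relations between random sets hold up to evanescence. Unexplained terminology is that of Jacod and Shiryaev \cite{JS}.

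\section{Preliminaries}\label{sec:prel}

\subsection{The stochastic basis}

All filtrations are defined on a complete probability space $(\Omega,\G,\Pm)$ and satisfy the usual conditions. For a filtration $\FF$ we put $\mathcal F_\infty:=\bigvee_t\mathcal F_t$. We write $\cH^2(\FF)$ for the space of real square--integrable $\FF$--martingales, and $\cH_0^2(\FF)$ for those null at $0$. We identify $M\in\cH^2(\FF)$ with $M_\infty\in\LL^2(\G)$ and set $\|M\|^2:=\E[M_\infty^2]$. In particular, distances between martingales of different filtrations make sense. All brackets are null at $0$.

A \emph{stable subspace} is a closed subspace $\mathcal A$ of $\cH^2_0(\FF)$ which is invariant under $M\mapsto H\cdot M$ for every bounded predictable $H$. Its orthogonal complement $\mathcal A^\perp$ in $\cH_0^2(\FF)$ is stable, and $\la M,N\ra=0$ for $M\in\mathcal A$, $N\in\mathcal A^\perp$; see \cite[Chapter IV]{Jacod}.

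For a vector--valued square--integrable martingale $M$, put
\[
\Pi(M):=\{\Delta\Tr\la M\ra\ne0\}.
\]
This set is evanescent exactly when $M$ is quasi--left--continuous. A thin predictable set $\Gamma$ is a countable disjoint union of graphs of predictable times, so the predictable stopping theorem gives
\begin{equation}\label{eq:thin}
\E\Big[\sum_t|\Delta M_t|^2\one_\Gamma(t)\Big]=\E\Big[\sum_t\Delta\Tr\la M\ra_t\one_\Gamma(t)\Big].
\end{equation}
Let $\fJ(\FF)$ be the space of optional processes $V$ such that $\{V\neq0\}$ is thin and $\|V\|_\fJ^2:=\E[\sum_tV_t^2]<\infty$. Its inner product is written $(\cdot|\cdot)$. We have $\|M\|^2=\|M^c\|^2+\|\Delta M\|_\fJ^2$ for $M\in\cH^2_0(\FF)$. By predictable stopping again,
\begin{equation}\label{eq:orthK}
(K|\Delta M)=0\quad\text{for $M\in\cH^2(\FF)$ and predictable $K\in\fJ(\FF)$.}
\end{equation}
For $V\in\fJ(\FF)$ and a c\`adl\`ag process $S$ with $\Delta S\in\fJ(\FF)$, we shall use the quantity
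\begin{equation}\label{eq:q}
Q(V,S):=2(V|\Delta S)-\|V\|_\fJ^2\le\|\Delta S\|_\fJ^2 .
\end{equation}

\subsection{Stochastic integrals and orthogonal decompositions}

Let $X$ be an $\R^\ell$--valued square--integrable $\FF$--martingale. Its jump measure is $\mu^X=\mu^{X^d}$, with compensator $\nu^X$, and $\widetilde\mu^X:=\mu^X-\nu^X$. For a predictable function $W$ we write
\[
(W\diamond X)_t:=W(t,\Delta X_t)\one_{\{\Delta X_t\neq0\}},\qquad \widehat W_t:=\int_{\R^\ell} W(t,x)\,\nu^X(\{t\}\times\ud x).
\]
When it is defined, $\widehat W$ is the predictable projection of $W\diamond X$. If $W\diamond X-\widehat W\in\fJ(\FF)$, then $W\star\widetilde\mu^X$ is the purely discontinuous element of $\cH^2_0(\FF)$ with these jumps. Such integrals form a stable subspace $\cK^2(X)$, which contains the components of $X^d$. The square--integrable It\^o integrals $Z\cdot X$ form the stable subspace $\cL^2(X)$ generated by the components of $X-X_0$. See \cite[Chapter IV]{Jacod} and \cite[Sections II.1 and III.4]{JS}. We set
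\[
\cS(X):=\cL^2(X^c)\oplus\cK^2(X).
\]
The last three terms of \eqref{eq:dec} are the projections of $Y^k-Y^k_0$ on $\cL^2(X^{k,c})$, $\cK^2(X^k)$ and $\cS(X^k)^\perp$. This is the decomposition of \cite[Lemma III.4.24]{JS} used in \cite{PPS}.

We record two facts. First,
\begin{equation}\label{eq:orthW}
(W\diamond X|\Delta N)=0\quad\text{if $N\in\cK^2(X)^\perp$ and $W\diamond X\in\fJ(\FF)$.}
\end{equation}
Indeed, $\widehat W\in\fJ(\FF)$ by Jensen's inequality, $(W\diamond X-\widehat W|\Delta N)=0$ by orthogonality, and \eqref{eq:orthK} applies to $\widehat W$. Second,
\begin{equation}\label{eq:PiS}
\Pi(M)\subset\Pi(X)\quad\text{for } M\in\cS(X).
\end{equation}
Indeed, if the graph of a predictable time $\tau$ avoids $\Pi(X)$, then $\Delta X_\tau=0$ by \eqref{eq:thin}, whence $(W\diamond X)_\tau=\widehat W_\tau=0$ for all $W$.

\subsection{The Skorokhod space and weak convergence of filtrations}\label{sec:skor}

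Convergence of c\`adl\`ag processes refers to the $\Jone$--topology of $\mathbb D([0,\infty);\R^q)$, so it is always joint in the components. We write $S^k\conv{p}S^\infty$ if $S^k\to S^\infty$ in probability and the variables $\sup_t|S^k_t|^p$ are uniformly integrable. This implies the convergence in $\LL^p$--mean of \cite{PPS}. We use two known results.
\begin{enumerate}[label=\textup{\textbf{(S\arabic*)}}]
\item\label{S1} If $f:\R^q\to\R$ is continuous and vanishes near $0$, then $\alpha\mapsto(\alpha,\sum_{t\le\cdot}f(\Delta\alpha_t))$ is $\Jone$--continuous \cite[Corollary VI.2.8]{JS}.
\item\label{S2} Let $S^k$ be $\GG^k$--adapted and converge in probability to $S^\infty$. Let $G^k$ and $C^k$ be two fixed components of $S^k$. Suppose that the $C^k$ are $\LL^2$--bounded martingales, or that $\Var(C^k)_\infty$ is bounded in $\LL^1$. Then $(S^k,G^k_-\cdot C^k)\to(S^\infty,G^\infty_-\cdot C^\infty)$ in probability \cite[Theorem 2.2]{KP}.
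\end{enumerate}

Filtrations $\GG^k$ \emph{converge weakly} to $\GG^\infty$ if $\E[\zeta|\G^k_\cdot]\to\E[\zeta|\G^\infty_\cdot]$ in probability for every $\zeta\in\LL^1(\G^\infty_\infty)$. We assume this for the rest of the section. \emph{From now on the superscript $\infty$ is dropped}, so that $\GG=\GG^\infty$, $\G_t=\G_t^\infty$, $M=M^\infty$, and so on.

\begin{definition}
For $p\in\{1,2\}$, a \emph{$p$--sequence} is a family $(M^k)_{k\in\Nb}$ of uniformly integrable $\GG^k$--martingales, with terminal values in $\LL^p$, such that $M^k_\infty\to M_\infty$ in $\LL^p$. We denote by $\fC$ the vector space spanned by the real $1$--sequences and by the families $([L^k,R^k])_{k\in\Nb}$, where $(L^k)$ and $(R^k)$ are real $2$--sequences. A \emph{clock} is a family $B^k=\Tr\la R^k\ra$, where $(R^k)$ is a vector--valued $2$--sequence, such that $B^k_\infty\to B_\infty$ in $\LL^1$.
\end{definition}

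The zero family is a clock. The next lemma is essentially known, see \cite{CMS,Memin,PPS}. We prove it in Appendix \ref{app:joint} to show that no quasi--left--continuity is needed.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\zeta\in\LL^p(\G_\infty)$, then $(\E[\zeta|\G^k_\cdot])$ is a $p$--sequence. For any $p$--sequence, $M^k_t\to M_t$ in $\LL^p$ when $t=0$ or $\Delta M_t=0$ a.s.
\item Any finitely many elements of $\fC$ converge jointly in probability.
\item For a real $2$--sequence, the families $\sup_t|M^k_t|^2$, $[M^k]_\infty$ and $\la M^k\ra_\infty$ are uniformly integrable.
\item Let $C^k=[L^k,R^k]$ for real $2$--sequences, and let $(G^k)\in\fC$. Then $\int G^k_-\ud C^k\to\int G_-\ud C$ in probability, and $C^k_\infty\to C_\infty$ in $\LL^1$.
\item If moreover $\la L^k,R^k\ra_\infty\to\la L,R\ra_\infty$ in $\LL^1$, then $(\la L^k,R^k\ra)\in\fC$. Every clock belongs to $\fC$.
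\end{enumerate}
\end{lemma}

Let $\mathbb T\subset(0,\infty)$ have countable complement. We call $H=h\one_{(s,t]}$ \emph{$\mathbb T$--elementary} if $s,t\in\mathbb T$ and $h$ is bounded and $\G_{s-}$--measurable. Its \emph{lift} is the $\GG^k$--predictable process $H^k:=h^k\one_{(s,t]}$, where $h^k:=\E[h|\G^k_s]$. The martingale $\E[h|\G_\cdot]$ does not jump at $s$, so $h^k\to h$ boundedly in probability.

Elementary processes are closed under products and generate the predictable $\sigma$--field $\mathcal P$ of $\Omega\times(0,\infty)$. By the monotone class theorem, they are total in $\LL^2(m)$ for every finite measure $m$ on $\mathcal P$. Likewise, the products $H_tg(x)$ with $g\in C_c(\R^q\setminus\{0\})$ are total in $\LL^2(m)$ for every measure $m$ on $\mathcal P\otimes\mathcal B(\R^q\setminus\{0\})$ which is finite on the sets $\{|x|\ge\varepsilon\}$.

\section{Stability of martingale representations}\label{sec:main}

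\subsection{Framework and statement of the main theorems}

We keep the labels of \cite{PPS}, and assume only the following.
\begin{enumerate}[leftmargin=1.3cm]
\item[\textbf{(M2)}] $X^k$ is an $\R^\ell$--valued square--integrable $\GG^k$--martingale for $k\in\Nb$, and $X^k_\infty\to X_\infty$ in $\LL^2$.
\item[\textbf{(M4)}] $\GG^k$ converges weakly to $\GG$.
\item[\textbf{(M5)}] $\xi^k\in\LL^2(\G^k_\infty)$ for $k\in\Nb$, and $\xi^k\to\xi$ in $\LL^2$.
\end{enumerate}
We do not assume (M1), the quasi--left--continuity of $\GG$ and $X$. Nor do we assume (M3), the predictable representation property $\cS(X)=\cH^2_0(\GG)$. In \eqref{eq:dec} we abbreviate
\[
J^k:=U^k\star\widetilde\mu^{X^k},\qquad I^k:=Z^k\cdot X^{k,c}+J^k .
\]
With $a_t:=\nu^X(\{t\}\times\R^\ell)$, and since $\Delta J=-\widehat U$ on $\{\Delta X=0\}$, the constant of the introduction is
\begin{equation}\label{eq:delta}
\delta=\|\Delta J\one_{\{\Delta X=0\}}\|_\fJ^2=\E\Big[\sum_t(1-a_t)\widehat U_t^2\Big].
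\end{equation}
The convergences under study are
\begin{align}
(Y^k,I^k,N^k)&\conv2(Y,I,N),\label{conv1}\\
\big(\la Y^k\ra,\la Y^k,X^k\ra,\la N^k\ra\big)&\conv1\big(\la Y\ra,\la Y,X\ra,\la N\ra\big).\label{conv2}
\end{align}
The two conditions are
\begin{enumerate}[leftmargin=1.3cm]
\item[\textbf{(C1)}] $\limsup_k\E[\exp(-\la Y^k\ra_\infty)]\le\E[\exp(-\la Y\ra_\infty)]$,
\item[\textbf{(C2)}] $\liminf_k\|N^k\|\ge\|N\|$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let {\rm(M2)}, {\rm(M4)} and {\rm(M5)} hold.
\begin{enumerate}
\item The convergences \eqref{conv1} and \eqref{conv2} both hold if and only if {\rm(C1)} and {\rm(C2)} hold. They then hold jointly, and the terminal values converge in $\LL^2$ and $\LL^1$ respectively.
\item Condition {\rm(C1)} alone is equivalent to the convergence of the first two components in \eqref{conv2}. It holds whenever $Y$ is quasi--left--continuous.
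\item If {\rm(C1)} holds, or if $\delta=0$, then
\begin{equation}\label{eq:pyth}
\|N^k-N\|^2=\|N\|^2-\|N^k\|^2+o(1),
\end{equation}
and \eqref{conv1} is equivalent to {\rm(C2)}.
\end{enumerate}
\end{theorem}

An \emph{approximation} of a triple $(\GG,X,\xi)$ is a sequence $(\GG^k,X^k,\xi^k)$ which satisfies (M2), (M4) and (M5), possibly on a product extension of the probability space.

\begin{theorem}\label{thm:sharp}
Fix a filtration $\GG$, an $\R^\ell$--valued square--integrable $\GG$--martingale $X$, and $\xi\in\LL^2(\G_\infty)$.
\begin{enumerate}
\item Every approximation satisfies $\limsup_k\|N^k\|^2\le\|N\|^2+\delta$. Every number in $[0,\|N\|^2+\delta]$ is the limit of $\|N^k\|^2$ for some approximation.
\item The convergence \eqref{conv1} holds for every approximation if and only if $N=0$ and $\{\Delta Y\ne0\}\subset\{\Delta X\ne0\}$.
\item Both \eqref{conv1} and \eqref{conv2} hold for every approximation if and only if $N=0$ and $Y$ is quasi--left--continuous.
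\end{enumerate}
\end{theorem}

The proofs of necessity use only convergence in law in \eqref{conv1} and \eqref{conv2}.

\begin{remark}
The condition in Theorem \ref{thm:sharp}(ii) holds for every $\xi$ if and only if (M3) holds and $a$ takes only the values $0$ and $1$. Sufficiency follows from \eqref{eq:delta}, because $\widehat U=0$ on $\{a=0\}$. For necessity, take $U=\one_{\llbracket\tau\rrbracket}$, where $\tau$ is a predictable time with graph in $\{0<a<1\}$.
\end{remark}

\subsection{Examples and applications}

\subsubsection{Stability for all terminal values}

The following corollary gives the exact replacements for (M1) and (M3). They involve only $(\GG^k,X^k)$.

\begin{corollary}\label{cor:all}
Let {\rm(M2)} and {\rm(M4)} hold. Then \eqref{conv1} and \eqref{conv2} hold for every $(\xi^k)$ satisfying {\rm(M5)} if and only if there is a family, possibly empty, of real $2$--sequences $(L^{k,j})_{k\in\Nb}$ with the following properties.
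\begin{enumerate}[leftmargin=1.4cm]
\item[\textup{\textbf{(M1$^*$)}}] $\Tr\la X^k\ra_\infty\to\Tr\la X\ra_\infty$ in law, and $\la L^{k,j}\ra_\infty\to\la L^{\infty,j}\ra_\infty$ in law for each $j$.
\item[\textup{\textbf{(M3$^*$)}}] $L^{k,j}\in\cS(X^k)^\perp$ for all $k\in\Nb$ and $j$, and the $L^{\infty,j}$ generate the stable subspace $\cS(X)^\perp$.
\end{enumerate}
In particular, under {\rm(M3)} it is necessary and sufficient that $\Tr\la X^k\ra_\infty\to\Tr\la X\ra_\infty$ in law.
\end{corollary}

\begin{example}[Fixed times of discontinuity]
Suppose that $X^k$ has $\GG^k$--independent increments for every $k\in\Nb$. Then $\Tr\la X^k\ra_\infty=\E[|X^k_\infty-X^k_0|^2]$, which converges. In this case (M1) can be deleted from \cite[Theorem 3.3]{PPS}, with nothing in its place.
\end{example}

\begin{example}[An incomplete market]\label{ex:sv}
Let $w^k$ and $v^k$ be independent symmetric random walks with steps $\pm k^{-1/2}$ at the times $i/k$, $1\le i\le k$. Realise them so that they converge a.s. to a planar Brownian motion $(w,v)$ stopped at time $1$. The natural filtrations of the pairs converge weakly, as is the case for processes with independent increments \cite[Proposition 2]{CMS}. Put $X^k:=\sigma(w^k_-,v^k_-)\cdot w^k$, with $\sigma$ bounded, continuous and strictly positive. Then (M2) follows from \ref{S2} and a bound on fourth moments. We have $v^k\in\cS(X^k)^\perp$ and $\cS(X)^\perp=\cL^2(v)$, and (M1$^*$) is a convergence of Riemann sums. Hence \eqref{conv1} and \eqref{conv2} hold for all terminal values, although $N\neq0$ in general.
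\end{example}

\subsubsection{Separate convergence of the two integrals}

The introduction of \cite{PPS} asks whether each integral in \eqref{eq:dec} converges, while its main theorem treats their sum. We answer this for pairs of integrators, as in \cite[Corollary 3.10]{PPS}.

\begin{corollary}\label{cor:pair}
Let {\rm(M4)} and {\rm(M5)} hold. Let $(X^{k,\circ})$ and $(X^{k,\natural})$ be vector--valued $2$--sequences with $\cL^2(X^{k,\circ})\perp\cK^2(X^{k,\natural})$ for every $k\in\Nb$. Write
\[
Y^k=Y_0^k+Z^k\cdot X^{k,\circ}+U^k\star\widetilde\mu^{X^{k,\natural}}+N^k,
\]
with $N^k$ orthogonal to both spaces. The following are equivalent.
\begin{enumerate}
\item Conditions {\rm(C1)} and {\rm(C2)} hold, for these $N^k$.
\item The vector $(Y^k,Z^k\cdot X^{k,\circ},U^k\star\widetilde\mu^{X^{k,\natural}},N^k)$ converges to its counterpart in the $(\Jone,\LL^2)$ sense. The angle brackets of its components with each other and with $X^{k,\circ}$, $X^{k,\natural}$ converge to their counterparts in the $(\Jone,\LL^1)$ sense.
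\end{enumerate}
\end{corollary}

Under (C1) and (C2), the two integrals in \eqref{eq:dec} therefore converge separately as soon as $X^{k,c}_\infty\to X^c_\infty$ in $\LL^2$. This hypothesis cannot be omitted: take random walks $X^k$ converging to a Brownian motion, and $\xi^k=X^k_\infty$.

\subsubsection{Two ways in which stability fails}

\begin{example}[Failure of (C2)]\label{ex:C2}
In Example \ref{ex:sv} take $\sigma=1$, but define $v^k$ by $\Delta v^k_{i/k}:=(-1)^i\Delta w^k_{i/k}$. The pair $(w^k,v^k)$ still has independent increments and converges in law to $(w,v)$, so (M2) and (M4) hold on a suitable space. For $\xi^k=v^k_1$ we get $N^k=0$, whereas $N=v$.
\end{example}

\begin{example}[Failure under (M3)]\label{ex:C1}
Let $\varepsilon$ be uniform on $\{-1,0,1\}$, and let $X=\varepsilon\one_{[1,\infty)}$ with its natural filtration. Then (M3) holds. Let $\theta$ be an independent standard exponential variable, and let $\GG^k$ reveal $\varepsilon$ at the time $\tau_k:=1+\theta/k$ and nothing before. Put $X^k=\varepsilon\one_{[\tau_k,\infty)}$ and $\xi^k=\xi=\one_{\{\varepsilon=0\}}$. This is an approximation, and $N=0$. Since $\tau_k$ is totally inaccessible, no element of $\cS(X^k)$ jumps on $\{\varepsilon=0\}$, and one finds
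\[
N^k_t=\tfrac23\Big(\one_{\{\varepsilon=0,\ \tau_k\le t\}}-\tfrac k3(t\wedge\tau_k-1)^+\Big),\qquad\|N^k\|^2=\tfrac4{27}=\delta .
\]
\end{example}

\subsection{Comparison with the literature}

Under (M1) every $\GG$--martingale is quasi--left--continuous, so (C1) holds by Theorem \ref{thm:main}(ii). Under (M3) we have $N=0$, so (C2) is trivial. Hence Theorem \ref{thm:main} contains \cite[Theorem 3.3]{PPS}, which our proof does not use. The argument of \cite{PPS}, like that of \cite{BDM}, identifies the weak limit points of $(N^k)$ in an enlarged filtration. We work instead with distances in $\LL^2(\G)$.

The results of \cite{JMP} concern Kunita--Watanabe integrands in a fixed filtration. Weston \cite{Weston} obtains convergence of Kunita--Watanabe components in a fixed Brownian filtration under a non--degeneracy assumption. Example \ref{ex:C2} shows that non--degeneracy does not help once the filtration varies.

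It is known that compensators need not converge when the limit has predictable jumps. For time discretisations, Rao \cite{Rao} obtained weak convergence, Dellacherie and Dol\'eans--Dade \cite{DD} showed that strong convergence can fail, and S{\l}omi\'nski \cite{Slo} studied the approximation of predictable characteristics. Proposition \ref{prop:bracket} below extends M\'emin's theorem on angle brackets \cite[Corollary 12]{Memin}, which is the quasi--left--continuous case. Example \ref{ex:C1} shows that predictable jumps can also destroy the convergence of $N^k$ itself. Two devices that we use are classical: the energy formula for potentials \cite[Chapter VI]{DM}, and the passage from weak to strong convergence by strict convexity, as in Visintin \cite{Vis}.

\subsection{Outline of the proof}

For closed subspaces $\mathcal A^k\subset\cH^2_0(\GG^k)$, put
\[
\Li\mathcal A^k:=\{M\in\cH^2_0(\GG):\ \dist(M,\mathcal A^k)\to0\}.
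\]
This is a closed subspace of $\cH^2_0(\GG)$.

\smallskip
\noindent{\bf Step 1:} \emph{a Hilbert space argument.} If $I\in\Li\cS(X^k)$, then Pythagoras' theorem gives \eqref{eq:pyth}. Lemma \ref{lem:basic} turns convergence of terminal values into convergence of processes.

\smallskip
\noindent{\bf Step 2:} \emph{$I\in\Li\cS(X^k)$ if $\delta=0$ or if $(\la Y^k\ra)$ is a clock.} We bound projections on $\cK^2(X^k)$ from below by means of \eqref{eq:q}. This avoids the compensators $\nu^{X^k}$, which need not converge.

\smallskip
\noindent{\bf Step 3:} \emph{angle brackets.} Condition (C1) makes $(\la Y^k\ra)$ a clock. A clock forces the convergence of the brackets of every martingale $L$ such that $\Pi(L)$ lies within the jump times of its limit.

\smallskip
\noindent{\bf Step 4:} \emph{test processes.} Steps 2 and 3 both require transferring the processes $V$ in \eqref{eq:q} from $\GG$ to $\GG^k$.

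\smallskip
We treat the steps in reverse order, with (M2), (M4) and (M5) in force.

\subsection{Step 4 is valid}

\begin{lemma}\label{lem:test}
Let $(B^k)$ be a clock, and let $(C^k)\in\fC$ satisfy $\sup_{k\in\Nb}\|\Delta C^k\|_\fJ<\infty$. Let $V=W\diamond X+K$, where $W$ is a $\GG$--predictable function, $K$ is a $\GG$--predictable process vanishing on $\{\Delta B=0\}$, and both terms lie in $\fJ(\GG)$. For every $\varepsilon>0$ there are processes $V^k=W^k\diamond X^k+K^k$, with $W^k$ and $K^k$ $\GG^k$--predictable and both terms in $\fJ(\GG^k)$, such that
\[
\liminf_kQ(V^k,C^k)\ge Q(V,C)-\varepsilon .
\]
If $W=0$, one can take $W^k=0$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the set of $t>0$ at which $(X,B,C)$ a.s. does not jump. Viewing $K$ as a predictable function constant in $x$, we have $K=K\diamond B$. The measures $F\mapsto\E[\one_F*\mu^X_\infty]$ and $F\mapsto\E[\one_F*\mu^B_\infty]$ are finite away from $x=0$, because $\Tr[X]_\infty$ and $B_\infty$ are integrable. The map $Q(\cdot,C)$ is continuous on $\fJ(\GG)$. By the density statement of Subsection \ref{sec:skor}, at the cost of an error $\varepsilon$ we may therefore replace $V$ by a process of the form
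\[
V=\sum_{i=1}^nH_i\,g_i(\Delta X)+\sum_{i=1}^{n'}H_i'\,g_i'(\Delta B).
\]
Here $H_i,H_i'$ are $\mathbb T$--elementary, $g_i,g_i'$ are continuous with compact support not containing $0$, and $n=0$ if $W=0$. Define $V^k$ by the same formula, with $X^k$, $B^k$ and the lifts of $H_i,H'_i$. The second sum in $V^k$ is $\GG^k$--predictable, since $B^k$ is.

Both $\sum_t(V^k_t)^2$ and $\sum_tV^k_t\Delta C^k_t$ are finite linear combinations of variables
\[
\sum_{s<u\le t}f(\Delta X^k_u,\Delta B^k_u,\Delta C^k_u),\qquad s,t\in\mathbb T,
\]
with $f$ continuous and null near $0$, and with coefficients that converge in probability. By Lemma \ref{lem:basic}(ii),(v) and \ref{S1}, they converge in probability to $\sum_tV_t^2$ and $\sum_tV_t\Delta C_t$.

For some constant $c$ we have $\sum_t(V^k_t)^2\le c(\Tr[X^k]_\infty+B^k_\infty)$, so these sums are uniformly integrable. So are the sums $\sum_tV^k_t\Delta C^k_t$, because for every event $F$
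\[
\E\Big[\one_F\sum_t|V^k_t\Delta C^k_t|\Big]\le\E\Big[\one_F\sum_t(V^k_t)^2\Big]^{1/2}\|\Delta C^k\|_\fJ .
\]
Hence $Q(V^k,C^k)\to Q(V,C)$.
\end{proof}

\subsection{Step 3 is valid}

Let $(L^k)$ and $(R^k)$ be real $2$--sequences, and put $C^k:=[L^k,R^k]$ and $A^k:=\la L^k,R^k\ra$. For a bounded $\G_\infty$--measurable $\gamma$, put $G^k:=\E[\gamma|\G^k_\cdot]$. The $\GG^k$--predictable projection of the constant process $\gamma$ is $G^k_-$, and $A^k$ is the compensator of $C^k$. Lemma \ref{lem:basic}(iii),(iv) thus gives
\begin{equation}\label{eq:weak}
\E[\gamma A^k_\infty]=\E\Big[\int G^k_-\ud C^k\Big]\longrightarrow\E\Big[\int G_-\ud C\Big]=\E[\gamma A_\infty].
\end{equation}
The same argument applies if $\gamma\in\LL^4(\G_\infty)$ and $\Var(C^k)_\infty$ is bounded in $\LL^4$.

\begin{lemma}\label{lem:laplace}
Let $(R^k)$ be a vector--valued $2$--sequence and $B^k:=\Tr\la R^k\ra$. Then $(B^k)$ is a clock if and only if $\limsup_k\E[\mathrm e^{-B^k_\infty}]\le\E[\mathrm e^{-B_\infty}]$.
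\end{lemma}

\begin{proof}
Necessity is clear. Conversely, put $\psi(y):=\mathrm e^{-y}-1+y\ge0$. Then
\[
\E\big[\mathrm e^{-B_\infty}\psi(B^k_\infty-B_\infty)\big]=\E\big[\mathrm e^{-B^k_\infty}\big]-\E\big[\mathrm e^{-B_\infty}\big]+\E\big[\mathrm e^{-B_\infty}(B^k_\infty-B_\infty)\big].
\]
The last term tends to $0$ by \eqref{eq:weak}, so the left side tends to $0$. Since $\psi$ is bounded away from $0$ outside every neighbourhood of $0$, we get $B^k_\infty\to B_\infty$ in probability. Lemma \ref{lem:basic}(iii) gives convergence in $\LL^1$.
\end{proof}

\begin{proposition}\label{prop:bracket}
Let $(B^k)$ be a clock, and let $(L^k)$, $(R^k)$ be real $2$--sequences with $\Pi(L)\subset\{\Delta B\neq0\}$. Then $\la L^k,R^k\ra_\infty\to\la L,R\ra_\infty$ in $\LL^1$.
\end{proposition}

\begin{proof}
We first reduce to martingales with moments of all orders. Since $\E[|\la M,M'\ra_\infty|]\le\|M\|\|M'\|$, the number $\limsup_k\E[|A^k_\infty-A_\infty|]$ depends only on $(L,R)\in\cH^2(\GG)^2$, and it does so continuously. Take bounded martingales $L^{(n)}\to L$, and put $\Gamma_n:=\Pi(L^{(n)})\cap\{\Delta B=0\}$. This thin predictable set avoids $\Pi(L)$, so $\one_{\Gamma_n}\cdot L=0$. Hence the martingales
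\[
\widetilde L^{(n)}:=L^{(n)}-\one_{\Gamma_n}\cdot L^{(n)}=L^{(n)}-\one_{\Gamma_n}\cdot(L^{(n)}-L)
\]
converge to $L$, and $\Pi(\widetilde L^{(n)})\subset\{\Delta B\ne0\}$. They have all moments by the Burkholder--Davis--Gundy inequality, as $[\widetilde L^{(n)}]\le[L^{(n)}]$. We may thus assume that $L_\infty$ and $R_\infty$ have all moments, that $L^k=\E[L_\infty|\G^k_\cdot]$, and that $R^k=\E[R_\infty|\G^k_\cdot]$. Then $\Var(C^k)_\infty$ and $\Var(A^k)_\infty$ are bounded in every $\LL^p$, $p<\infty$.

Put $P^k:=\E[C^k_\infty|\G^k_\cdot]-C^k=\E[A^k_\infty|\G^k_\cdot]-A^k$. The first expression and Lemma \ref{lem:basic}(iv) show that $(P^k)\in\fC$. Integration by parts gives $(A^k_\infty)^2+\sum_t(\Delta A^k_t)^2=2\int(A^k_\infty-A^k_-)\ud A^k$. Taking predictable projections,
\[
\E[(A^k_\infty)^2]+\|\Delta A^k\|_\fJ^2=2\E\Big[\int P^k_-\ud A^k\Big]=2\E\Big[\int P^k_-\ud C^k\Big],\qquad k\in\Nb .
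\]
The right side converges to its value at $k=\infty$, by Lemma \ref{lem:basic}(iv) and the moment bounds. Also $\E[A_\infty A^k_\infty]\to\E[A_\infty^2]$ by \eqref{eq:weak}. Therefore
\begin{equation}\label{eq:energy}
\E\big[(A^k_\infty-A_\infty)^2\big]+\|\Delta A^k\|_\fJ^2\longrightarrow\|\Delta A\|_\fJ^2 .
\end{equation}
The process $K:=\Delta A$ vanishes on $\{\Delta B=0\}$, since $(\Delta A)^2\le\Delta\la L\ra\Delta\la R\ra$. Apply Lemma \ref{lem:test} with $W=0$. As $C^k-A^k\in\cH^2(\GG^k)$, relations \eqref{eq:orthK} and \eqref{eq:q} give
\[
\|\Delta A^k\|_\fJ^2\ge Q(K^k,A^k)=Q(K^k,C^k),\qquad Q(K,C)=Q(K,A)=\|\Delta A\|_\fJ^2 .
\]
Hence $\liminf_k\|\Delta A^k\|_\fJ^2\ge\|\Delta A\|_\fJ^2$, and \eqref{eq:energy} shows that $A^k_\infty\to A_\infty$ in $\LL^2$.
\end{proof}

\subsection{Step 2 is valid}

\begin{lemma}\label{lem:stable}
If the $\mathcal A^k\subset\cH_0^2(\GG^k)$ are stable subspaces, then so is $\Li\mathcal A^k$.
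\end{lemma}

\begin{proof}
Let $M\in\Li\mathcal A^k$, and choose a $2$--sequence $M^k\in\mathcal A^k$ with limit $M$. Let $\mathbb T$ be the set of $t>0$ with $\Delta M_t=0$ a.s., and let $H=h\one_{(s,t]}$ be $\mathbb T$--elementary. Then $H^k\cdot M^k\in\mathcal A^k$, and its terminal value $h^k(M^k_t-M^k_s)$ tends to $h(M_t-M_s)$ in $\LL^2$ by Lemma \ref{lem:basic}(i). So $H\cdot M\in\Li\mathcal A^k$. This extends to all bounded predictable $H$, because elementary processes are total in $\LL^2(\Pm\otimes\ud\la M\ra)$.
\end{proof}

\begin{proposition}\label{prop:dist}
Let $(B^k)$ be a clock, let $M\in\cH^2_0(\GG)$, and let $M'$ be the projection of $M$ on $\cK^2(X)$. Then
\[
\limsup_k\dist\big(M,\cK^2(X^k)\big)^2\le\|M-M'\|^2+\big\|\Delta M'\one_{\{\Delta X=0,\ \Delta B=0\}}\big\|_\fJ^2 .
\]
The last term vanishes if $\Pi(M')\subset\{\Delta B\neq0\}$.
\end{proposition}

\begin{proof}
Write $M'=F\star\widetilde\mu^X$ and $D:=\{\Delta X\ne0\}$. For $n\in\N$ put
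\[
\Gamma_n:=\{\Delta B>1/n,\ |\widehat F|\le n\},\qquad K:=-\widehat F\one_{\Gamma_n},\qquad W:=F-\widehat F\one_{\Gamma_n^c}.
\]
Then $V:=W\diamond X+K=\Delta M'\one_{D\cup\Gamma_n}$. Since $\sum_tK_t^2\le n^3B_\infty$, both $K$ and $W\diamond X=V-K$ lie in $\fJ(\GG)$. By \eqref{eq:orthK} and \eqref{eq:orthW}, $V$ is orthogonal to $\Delta(M-M')$, so $Q(V,M)=Q(V,M')=\|V\|_\fJ^2$.

The martingales $M^k:=\E[M_\infty|\G^k_\cdot]-\E[M_\infty|\G^k_0]$ form a $2$--sequence with limit $M$. Let $M'^{\,k}$ be the projection of $M^k$ on $\cK^2(X^k)$, and let $V^k$ be given by Lemma \ref{lem:test} with $C^k=M^k$. The same orthogonality relations, now in $\GG^k$, and \eqref{eq:q} give
\[
\|M'^{\,k}\|^2=\|\Delta M'^{\,k}\|_\fJ^2\ge Q(V^k,M'^{\,k})=Q(V^k,M^k).
\]
Let $k\to\infty$, then $\varepsilon\to0$, then $n\to\infty$. Since $\Gamma_n$ increases to $\{\Delta B\ne0\}$, we obtain
\[
\liminf_k\|M'^{\,k}\|^2\ge\|M'\|^2-\big\|\Delta M'\one_{\{\Delta X=0,\ \Delta B=0\}}\big\|_\fJ^2 .
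\]
As $\dist(M,\cK^2(X^k))^2=\|M\|^2-\|M'^{\,k}\|^2+o(1)$, the inequality follows.

Finally, $\Delta M'=-\widehat F$ outside $D$. So the last term is at most $\|\Delta M'\one_\Gamma\|_\fJ^2$, where $\Gamma:=\{\widehat F\neq0,\Delta B=0\}$ is thin and predictable. By \eqref{eq:thin} this is zero when $\Gamma$ avoids $\Pi(M')$.
\end{proof}

\begin{corollary}\label{cor:step2}
We have $\limsup_k\|N^k\|^2\le\|N\|^2+\delta$. If $\delta=0$ or {\rm(C1)} holds, then $I\in\Li\cS(X^k)$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:dist}, with the zero clock and $M=X^{d,i}$, gives $X^{d,i}\in\Li\cK^2(X^k)\subset\Li\cS(X^k)$. Also $X^i-X^i_0\in\Li\cS(X^k)$, by (M2) and Lemma \ref{lem:basic}(i). Hence $X^{c,i}\in\Li\cS(X^k)$ for every $i$, and Lemma \ref{lem:stable} yields $Z\cdot X^c\in\Li\cS(X^k)$. Since $Y^k-Y^k_0\to Y-Y_0$ in norm, it follows that
\[
\|N^k\|=\dist\big(Y^k-Y^k_0,\cS(X^k)\big)\le\dist\big(J+N,\cK^2(X^k)\big)+o(1).
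\]
The first claim is now Proposition \ref{prop:dist} with the zero clock and $M=J+N$.

For the second claim it remains to show that $J\in\Li\cK^2(X^k)$, and we apply the proposition to $M=J$. If $\delta=0$, we use the zero clock. Under (C1) we use $B^k=\la Y^k\ra$. This is a clock by Lemma \ref{lem:laplace}, and $\Pi(J)\subset\Pi(Y)$ because $\la Y\ra=\la Z\cdot X^c\ra+\la J\ra+\la N\ra$.
\end{proof}

\subsection{Proof of the main theorem and of its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with necessity. If $\la Y^k\ra\to\la Y\ra$ in law, then for all $t$ outside a countable set
\[
\limsup_k\E\big[\mathrm e^{-\la Y^k\ra_\infty}\big]\le\lim_k\E\big[\mathrm e^{-\la Y^k\ra_t}\big]=\E\big[\mathrm e^{-\la Y\ra_t}\big].
\]
Letting $t\to\infty$ gives (C1). If $N^k\to N$ in law, then Fatou's lemma gives $\E[N_t^2]\le\liminf_k\|N^k\|^2$ for all $t$ outside a countable set, and (C2) follows.

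\smallskip
(ii) Under (C1), $(\la Y^k\ra)$ is a clock by Lemma \ref{lem:laplace}. Proposition \ref{prop:bracket} gives $\la Y^k,X^{k,i}\ra_\infty\to\la Y,X^i\ra_\infty$ in $\LL^1$. By Lemma \ref{lem:basic}(ii),(v), the first two components in \eqref{conv2} converge jointly in probability. Their suprema are uniformly integrable by Lemma \ref{lem:basic}(iii) and the Kunita--Watanabe inequality. If $Y$ is quasi--left--continuous, Proposition \ref{prop:bracket} with the zero clock and $L^k=R^k=Y^k$ yields (C1).

\smallskip
(iii) By Corollary \ref{cor:step2} there are $\widetilde I^k\in\cS(X^k)$ with $\|\widetilde I^k-I\|\to0$. Then
\[
(I^k-\widetilde I^k)+N^k=Y^k-Y^k_0-\widetilde I^k\longrightarrow N\quad\text{in norm,}
\]
and the two terms on the left are orthogonal. Hence
\[
\|I^k-\widetilde I^k\|^2+\|N^k\|^2\to\|N\|^2\quad\text{and}\quad\|N^k-N\|=\|I^k-\widetilde I^k\|+o(1),
\]
which proves \eqref{eq:pyth}. Under (C2), it follows that $(N^k)$ and $(I^k)$ are $2$--sequences. Lemma \ref{lem:basic}(ii),(iii) then gives \eqref{conv1}.

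\smallskip
(i) Under (C1) and (C2), only $\la N^k\ra$ remains to be treated. We have $\Pi(N)\subset\Pi(Y)$, so Proposition \ref{prop:bracket} gives $\la N^k\ra_\infty\to\la N\ra_\infty$ in $\LL^1$. All the components in \eqref{conv1} and \eqref{conv2} now belong to $\fC$, and Lemma \ref{lem:basic}(ii),(iii) concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Assume (M1$^*$) and (M3$^*$), and let $(\xi^k)$ satisfy (M5). By Lemma \ref{lem:stable}, $\cS(X)^\perp\subset\Li(\cS(X^k)^\perp)$. So there are $R^k\in\cS(X^k)^\perp$ with $\|R^k-N\|\to0$, and (C2) follows from
\[
\|N^k\|\|R^k\|\ge\E[N^k_\infty R^k_\infty]=\E[\xi^kR^k_\infty]\longrightarrow\E[\xi N_\infty]=\|N\|^2 .
\]
Let $\mathcal V$ be the set of $M\in\cH^2(\GG)$ such that $\la\E[M_\infty|\G^k_\cdot],Y^k\ra_\infty\to\la M,Y\ra_\infty$ in $\LL^1$. It is a closed subspace. By Lemma \ref{lem:laplace}, $(\Tr\la X^k\ra)$ and each $(\la L^{k,j}\ra)$ are clocks. By Proposition \ref{prop:bracket} and \eqref{eq:PiS}, $\mathcal V$ contains the martingales constant in time, the space $\cS(X)$, and all $H\cdot L^{\infty,j}$ with $H$ bounded and predictable. These are total in $\cH^2(\GG)$, so $Y\in\mathcal V$. As $\|Y^k-\E[\xi|\G^k_\cdot]\|\to0$, condition (C1) holds, and Theorem \ref{thm:main} applies.

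Conversely, assume \eqref{conv1} and \eqref{conv2} for all $(\xi^k)$. By Theorem \ref{thm:main}(i) the terminal values converge. The choices $\xi^k=X^{k,i}_\infty$ give $\Tr\la X^k\ra_\infty\to\Tr\la X\ra_\infty$ in $\LL^1$. For each $L\in\cS(X)^\perp$, take $\xi^k=\E[L_\infty|\G^k_\infty]$. The resulting sequences $(N^k)$, indexed by $L$, form the required family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Necessity of (C1) and (C2) is proved as in Theorem \ref{thm:main}. Assume that they hold, and write $I^{k,\circ}$, $I^{k,\natural}$ for the two integrals. The family $(\la Y^k\ra)$ is a clock, and $\la Y\ra=\la I^\circ\ra+\la I^\natural\ra+\la N\ra$. Lemma \ref{lem:stable} gives $I^\circ\in\Li\cL^2(X^{k,\circ})$. Proposition \ref{prop:dist}, applied with $X^{k,\natural}$ in place of $X^k$, gives $I^\natural\in\Li\cK^2(X^{k,\natural})$. For approximants $\widetilde I^{k,\circ}$ and $\widetilde I^{k,\natural}$ in these spaces, orthogonality yields as above
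\[
\|I^{k,\circ}-\widetilde I^{k,\circ}\|^2+\|I^{k,\natural}-\widetilde I^{k,\natural}\|^2+\|N^k\|^2\longrightarrow\|N\|^2 .
\]
By (C2), the families $(I^{k,\circ})$, $(I^{k,\natural})$ and $(N^k)$ are $2$--sequences. The sets $\Pi(I^\circ)$, $\Pi(I^\natural)$ and $\Pi(N)$ lie in $\Pi(Y)$, so we conclude by Proposition \ref{prop:bracket} and Lemma \ref{lem:basic}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix $(\GG,X,\xi)$. We construct approximations that attain the two ends of the interval. The first one hides the increments of $Y$ in the small digits of the increments of $X$.

\begin{proposition}\label{prop:low}
There is an approximation with $N^k=0$ for every $k\in\N$.
\end{proposition}

\begin{proof}
Fix $k$, and put $t_i:=i/k$ for $0\le i\le k^2$. Let $r(t)$ be the largest $t_i\le t$. Set $\G^k_t:=\G_{r(t)}$ and $\xi^k:=Y_{t_{k^2}}$. Then (M5) holds. For every uniformly integrable $\GG$--martingale $M$ we have $\E[M_\infty|\G^k_t]=M_{r(t)}$, so (M4) follows from Lemma \ref{lem:path}.

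Write $\Delta_iM:=M_{t_i}-M_{t_{i-1}}$. Let $\varepsilon:=k^{-2}$, and let $\phi:\R\to(0,1)$ be a homeomorphism. With integer parts taken componentwise, put
\[
\chi_i:=\varepsilon\lfloor\Delta_iX/\varepsilon\rfloor+\varepsilon\,\big(\phi(\Delta_iY),0,\dots,0\big),\qquad m_i:=\E[\chi_i|\G_{t_{i-1}}],
\]
and $X^k_t:=X_0+\sum_{i\ge1,\ t_i\le t}(\chi_i-m_i)$. Since $|\chi_i-\Delta_iX|^2\le\ell\varepsilon^2$, orthogonality of martingale increments gives $\E[|X^k_\infty-X_{t_{k^2}}|^2]\le\ell k^{-2}$. So (M2) holds.

Let $F_i(x)$ be the image under $\phi^{-1}$ of the fractional part of $(x^1+m_i^1)/\varepsilon$, with the convention $\phi^{-1}(0):=0$. This function is $\G_{t_{i-1}}\otimes\mathcal B(\R^\ell)$--measurable, and $F_i(\Delta X^k_{t_i})=\Delta_iY$. Define $W(t_i,x):=F_i(x)-F_i(0)$, and $W:=0$ at other times. Then $(W\diamond X^k)_{t_i}=\Delta_iY-F_i(0)$, so $\widehat W_{t_i}=-F_i(0)$. Hence $W\star\widetilde\mu^{X^k}=Y^k-Y^k_0$.
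\end{proof}

The second approximation inserts a short random wait before each predictable jump, as in Example \ref{ex:C1}.

\begin{proposition}\label{prop:high}
There is an approximation such that, for every $k\in\N$,
\begin{enumerate}
\item $X^k$ and $Y^k$ are quasi--left--continuous,
\item $\sup_{u\le t+1}|\Delta N^k_u|\ge\sup_{s\le t}|\Delta Y_s|\one_{\{\Delta X_s=0\}}$ for every $t$,
\item $\|N^k\|^2\ge\|N\|^2+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The time change.} Let $(\tau_j)_{j\ge1}$ be strictly positive predictable times whose graphs cover $\Pi(X)\cup\Pi(Y)$. On a product extension, let $\eta=(\eta_j)_{j\ge1}$ be independent uniform variables on $(0,1)$, independent of $\G$. Let $\overline\GG$ be the usual augmentation of $(\G_t\vee\sigma(\eta))_t$. Then $\GG$--martingales are $\overline\GG$--martingales, with the same angle brackets. Fix $k$ and put
\[
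\Lambda_t:=t+\frac1k\sum_{j\ge1}2^{-j}\eta_j\one_{\{\tau_j\le t\}} .
\]
This process is c\`adl\`ag, strictly increasing and $\overline\GG$--predictable, with $\Lambda_0=0$ and $t\le\Lambda_t\le t+1/k$.

For $u\ge0$, the set $\{t:\Lambda_t\le u\}$ is an interval $[0,r]$ or $[0,r)$. For a c\`adl\`ag path $\alpha$ with a finite limit at infinity, put $\alpha^\Lambda_u:=\alpha_r$ in the first case and $\alpha^\Lambda_u:=\alpha_{r-}$ in the second. The map $\alpha\mapsto\alpha^\Lambda$ is linear and multiplicative, it is a contraction for the uniform norm, and it sends $\one_{[s,\infty)}$ to $\one_{[\Lambda_s,\infty)}$. By uniform approximation with step functions, $\alpha^\Lambda$ is c\`adl\`ag, $\alpha^\Lambda_\infty=\alpha_\infty$, and
\begin{equation}\label{eq:jumps}
\Delta\alpha^\Lambda_{\Lambda_t}=\Delta\alpha_t,\qquad\Delta\alpha^\Lambda_u=0\ \text{ if $u$ is not in the range of $\Lambda$.}
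\end{equation}

\emph{The filtration.} Put
\[
\mathcal F_u:=\big\{F\in\overline\G_\infty:\ \one_F\one_{\{\Lambda>u\}}\text{ is a $\overline\GG$--predictable process}\big\}.
\]
This is a complete filtration. It is right--continuous because $\one_{\{\Lambda>u\}}=\lim_n\one_{\{\Lambda>u+1/n\}}$. Checking on the generators $\one_F\one_{(u,\infty)}$, $F\in\mathcal F_u$, we see that
\begin{equation}\label{eq:comp}
(H_{\Lambda_t})_{t>0}\text{ is $\overline\GG$--predictable whenever $H$ is $\FF$--predictable.}
\end{equation}
The same holds for predictable functions.

Let $M$ be a uniformly integrable $\GG$--martingale. We claim that $M^\Lambda_u=\E[M_\infty|\mathcal F_u]$. For $F\in\mathcal F_u$, consider the $\overline\GG$--predictable set $\Sigma:=(F\times\R_+)\cap\{\Lambda>u\}$, with d\'ebut $\rho$. Its sections are empty or half--lines. The predictable set $\Sigma\cap\llbracket0,\rho\rrbracket$ is the graph of a predictable time $\rho'$, and
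\[
\one_\Sigma\cdot M=M-M_{\cdot\wedge\rho}+\Delta M_{\rho'}\one_{\llbracket\rho',\infty\llbracket}
\]
is a uniformly integrable $\overline\GG$--martingale, null at $0$. Its terminal value is $\one_F(M_\infty-M^\Lambda_u)$, which therefore has mean zero. When $F$ is the whole space, the predictable process $(M-\one_\Sigma\cdot M)_-$ equals $M^\Lambda_u$ on $\{\Lambda>u\}$. Hence $M^\Lambda_u$ is $\mathcal F_u$--measurable, and the claim follows.

Let $\GG^k$ be the usual augmentation of the filtration generated by all these processes $M^\Lambda$. Then $\GG^k\subset\FF$, so $\E[M_\infty|\G^k_\cdot]=M^\Lambda$, and $\G_\infty\subset\G^k_\infty$. Lemma \ref{lem:path} gives (M4). We take $X^k:=X^\Lambda$ and $\xi^k:=\xi$. Then (M2) and (M5) hold, and $Y^k=Y^\Lambda$.

\smallskip
\emph{Proof of} (i). Let $T$ be a $\GG^k$--predictable time. Put $\sigma_j:=\Lambda_{\tau_j}$, with $\sigma_j:=\infty$ when $\tau_j=\infty$. We first show that $\Pm(T=\sigma_j<\infty)=0$. Let $\mathcal E$ be the completion of $\G_\infty\vee\sigma(\eta_i,i\ne j)$, and let $\Lambda'$ be $\Lambda$ with its $j$--th summand removed. On $\{u<\sigma_j\}$ and for $v\le u$, we have $\{t:\Lambda_t\le v\}=\{t<\tau_j:\Lambda'_t\le v\}$. So on this event each $M^\Lambda_v$, $v\le u$, coincides with an $\mathcal E$--measurable variable. Thus every set of $\G^k_{u-}$ coincides on $\{u<\sigma_j\}$ with a set of $\mathcal E$.

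For a $\GG^k$--stopping time $S$ and a rational $u>0$, let $F_u\in\mathcal E$ correspond in this way to $\{S<u\}$. The $\mathcal E$--measurable variable $S^*(\omega):=\inf\{u:\omega\in F_u\}$ equals $S$ on $\{S<\sigma_j\}$. If $(S_n)$ announces $T$, then $\sigma_j=\limsup_nS_n^*$ on $\{T=\sigma_j<\infty\}$. But on $\{\tau_j<\infty\}$, the variable $\sigma_j=\Lambda'_{\tau_j}+2^{-j}\eta_j/k$ has an atomless conditional law given $\mathcal E$. So this event is null.

By \eqref{eq:comp}, the set $\{(\omega,t):t>0,\ \Lambda_t=T\}$ is $\overline\GG$--predictable. Its sections have at most one point, so it is the graph of a predictable time. We have just seen that it avoids every $\llbracket\tau_j\rrbracket$, hence $\Pi(X)\cup\Pi(Y)$. By \eqref{eq:thin}, neither $X$ nor $Y$ jumps on it. By \eqref{eq:jumps}, neither $X^k$ nor $Y^k$ jumps at $T$.

\smallskip
\emph{Proof of} (ii). By (i), $\widehat{U^k}=0$. The function $U'(t,x):=U^k(\Lambda_t,x)$ is $\overline\GG$--predictable by \eqref{eq:comp}, and \eqref{eq:jumps} gives
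\begin{equation}\label{eq:Njump}
\Delta N^k_{\Lambda_t}=\Delta Y_t-(U'\diamond X)_t .
\end{equation}
Since $\Lambda_t\le t+1$, this proves (ii).

\smallskip
\emph{Proof of} (iii). With $W:=U-\widehat U-U'$, identity \eqref{eq:Njump} reads
\[
\Delta N^k_{\Lambda_t}=\Delta N_t+\Delta J_t\one_{\{\Delta X_t=0\}}+(W\diamond X)_t .
\]
The three terms on the right lie in $\fJ(\overline\GG)$, the third by difference. We check that they are pairwise orthogonal. The last two have disjoint supports. The second equals $\Delta J-(U-\widehat U)\diamond X$, which is orthogonal to $\Delta N$ by $J\perp N$ and \eqref{eq:orthW}. Outside a null set, $W$ is a $\GG$--predictable function depending measurably on the independent parameter $\eta$. So \eqref{eq:orthW} and Fubini's theorem give $(W\diamond X|\Delta N)=0$. Therefore
\[
\|\Delta N^k\|_\fJ^2\ge\|\Delta N\|_\fJ^2+\delta .
\]
It remains to compare the continuous parts. The process $L:=(N^c)^\Lambda$ is a continuous element of $\cH_0^2(\GG^k)$. Each $N^cX^i$ is a uniformly integrable $\GG$--martingale, so $LX^{k,i}=(N^cX^i)^\Lambda$ is a $\GG^k$--martingale. Hence $L\in\cS(X^k)^\perp$, and
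\[
\|N^c\|^2=\E[L_\infty\xi]=\E[L_\infty N^{k,c}_\infty]\le\|N^c\|\|N^{k,c}\| .
\]
Thus $\|N^{k,c}\|\ge\|N^c\|$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) The upper bound is Corollary \ref{cor:step2}. Together with Proposition \ref{prop:high}(iii), it shows that $\|N^k\|^2\to\|N\|^2+\delta$ for the second approximation. Now extend the space by an independent coin with success probability $p\in[0,1]$, revealed at time $0$ in $\GG^k$, $k\in\N$. Use the second approximation on success and that of Proposition \ref{prop:low} otherwise. Conditional expectations and orthogonal decompositions are computed separately on the two events. We thus obtain an approximation with $\|N^k\|^2\to p(\|N\|^2+\delta)$.

(ii) If $N=0$ and $\{\Delta Y\ne0\}\subset\{\Delta X\neq0\}$, then $\delta=0$ and (C2) holds. Theorem \ref{thm:main}(iii) gives \eqref{conv1}. Conversely, suppose that $N^k\to N$ in law for every approximation. Proposition \ref{prop:low} forces $N=0$. Then $N^k\to0$ locally uniformly in probability, and Proposition \ref{prop:high}(ii) forces $\Delta Y=0$ on $\{\Delta X=0\}$.

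(iii) If $N=0$ and $Y$ is quasi--left--continuous, then (C1) and (C2) hold. Conversely, $N=0$ by (ii). In Proposition \ref{prop:high} the processes $\la Y^k\ra$ are continuous. If they converge in law to $\la Y\ra$, then $\la Y\ra$ is continuous, which means that $Y$ is quasi--left--continuous.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Joint convergence in the Skorokhod space}\label{app:joint}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
For a real $1$--sequence, Doob's inequality gives
\[
\Pm\Big(\sup_t\big|M^k_t-\E[M_\infty|\G^k_t]\big|>\varepsilon\Big)\le\varepsilon^{-1}\E[|M^k_\infty-M_\infty|].
\]
So $M^k\to M$ in probability, by the weak convergence of the filtrations.

\smallskip
(i) At the stated times, $M^k_t\to M_t$ in probability, and the variables $|M^k_t|^p\le\E[|M^k_\infty|^p|\G^k_t]$ are uniformly integrable. This gives the second claim. The same argument applies to $\E[\zeta|\G^k_t]$. Hence, for $t$ outside a countable set,
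\[
\big\|\zeta-\E[\zeta|\G^k_\infty]\big\|_{\LL^p}\le2\big\|\zeta-\E[\zeta|\G^k_t]\big\|_{\LL^p}\longrightarrow2\big\|\zeta-\E[\zeta|\G_t]\big\|_{\LL^p}.
\]
Letting $t\to\infty$ gives the first claim.

\smallskip
(ii) Consider first finitely many real $1$--sequences. Every subsequence has a further subsequence along which they and their pairwise sums converge a.s. Fix such paths $\alpha^{k,i}\to\alpha^i$ and a time $t>0$. By \cite[Proposition VI.2.1]{JS}, if $\Delta\alpha^i_t\ne0$ there are times $t^i_k\to t$ at which the jumps of $\alpha^{k,i}$ tend to $\Delta\alpha^i_t$, while its jumps at any times $t'_k\to t$, $t_k'\ne t_k^i$, tend to $0$. Suppose that $\alpha^i$ and $\alpha^j$ both jump at $t$, and that $t^i_k\ne t^j_k$ infinitely often. Then $\alpha^{k,i}+\alpha^{k,j}$ has two jumps bounded away from $0$ at distinct times tending to $t$, which contradicts its convergence. So the times can be chosen independently of $i$, and joint convergence follows from \cite[Proposition VI.2.2]{JS}.

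By \ref{S2} we may adjoin the integrals $L^k_-\cdot R^k$ and $R^k_-\cdot L^k$ for $2$--sequences. Then $[L^k,R^k]=L^kR^k-L^k_0R^k_0-L^k_-\cdot R^k-R^k_-\cdot L^k$ can be adjoined as well, and so can linear combinations.

\smallskip
(iii) Let $\Phi$ be any of the three functionals. Given $\varepsilon>0$, choose a bounded $\zeta$ with $\|M_\infty-\zeta\|_{\LL^2}<\varepsilon$. For large $k$ we have $M^k=\E[\zeta|\G^k_\cdot]+R^k$ with $\|R^k\|<\varepsilon$, and $\Phi(M^k)\le2\Phi(\E[\zeta|\G^k_\cdot])+2\Phi(R^k)$. The first term is bounded in $\LL^2$ uniformly in $k$, and the second has mean at most $8\varepsilon^2$.

\smallskip
(iv) By (ii) and \ref{S2}, the integrals over $(0,t]$ converge in probability for all $t$ outside a countable set. The variables $\sup_s|G^k_s|$ are bounded in probability. By the Kunita--Watanabe inequality and (i), again for $t$ outside a countable set,
\[
\limsup_k\E\big[\Var(C^k)_\infty-\Var(C^k)_t\big]\le\|L_\infty-L_t\|_{\LL^2}\|R\|.
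\]
The right side tends to $0$ as $t\to\infty$, which proves the first claim. The second follows by taking $G^k=1$ and using (iii).

\smallskip
(v) By (iv), the martingales $[L^k,R^k]-\la L^k,R^k\ra$ form a $1$--sequence. For a clock, the same is true of $\Tr[R^k]-B^k$.
\end{proof}

\subsection{Moving the jump times of a path}

Let $\mathbb D_\infty$ be the space of real c\`adl\`ag paths with a finite limit at infinity, with the uniform norm.

\begin{lemma}\label{lem:path}
Let $T_k$ be linear contractions from $\mathbb D_\infty$ to the bounded functions, with $T_k1=1$. Suppose that for every $s>0$ we have $T_k\one_{[s,\infty)}=\one_{[\lambda_k(s),\infty)}$, where $\lambda_k(s)\in(0,\infty]$ and $\lambda_k(s)\to s$. Then $T_k\alpha$ is c\`adl\`ag and converges to $\alpha$ in the $\Jone$--topology, for every $\alpha\in\mathbb D_\infty$.
\end{lemma}

\begin{proof}
For a step function with finitely many steps $s_1,\dots,s_n$, use the piecewise linear time change which sends $s_i$ to $\lambda_k(s_i)$, for $k$ large. Such functions are uniformly dense in $\mathbb D_\infty$, and $T_k$ does not increase the approximation error.
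\end{proof}

\end{document}
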